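# Damage Spreading in a 2D Ising Model of Finite Range with Swendsen-Wang Dynamics: Proof of Two Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damage spreading under Swendsen-Wang dynamics is studied rigorously for the two-dimensional Ising model with a large but finite interaction range. If two replicas share their bond noise, damage spreads on both sides of the Curie point, however the cluster orientations are coupled. For the coupling of Hinrichsen, Domany and Stauffer, damage heals exponentially fast at high and at low temperature. The upper transition is located exactly in the limit of large range. The low-temperature theorem also covers the nearest-neighbor model.

**PACS numbers:** 05.50.+q, 05.70.Ln, 64.60.Ht
**Key words:** Damage spreading, cluster algorithms, branching processes

Damage spreading [1] tests the stability of a stochastic dynamics. One runs two replicas with common noise and follows the set of sites on which they differ. The outcome can depend on how the noise is shared, so Hinrichsen, Weitz and Domany [2] proposed to ask which behavior holds for a whole family of couplings.

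For the Swendsen-Wang (SW) algorithm [3] the ambiguity is acute, because the replicas have different clusters. Hinrichsen, Domany and Stauffer [4] oriented each cluster by the sum of random numbers attached to its sites. Their simulations of the nearest-neighbor model showed spreading between two temperatures, one below $T_c$ and one at $T_s\simeq1.335\,T_c$. Chaotic phases have also been observed numerically for spin glasses, hard spheres and single-bond random-cluster dynamics [5]. Rigorous work on SW dynamics concerns the opposite behavior: coalescence at sufficiently high temperature [6], convergence at low temperature [7], and rapid mixing of one replica throughout $T>T_c$ [8]. We know of no proof of a spreading phase for the coupling of Ref. [4].

In this paper we prove the existence of both transitions when the interaction range is large. We also go beyond Ref. [4] by treating all ways of orienting the clusters at once. The mechanism is simple. One damaged site can join two clusters in one replica and leave them apart in the other. With probability $1/2$ one of them is then damaged, whatever the rule. Near $T_c$ even the *smaller* of the two has a large mean size.

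The model lives on $\mathbb Z^2$, or on an $L\times L$ torus with $L\ge R^3$. Bonds of strength $J$ join sites with $0<\|x-y\|_\infty\le R$, so each site has $N=(2R+1)^2-1$ neighbors. We write
$$p=1-e^{-2J/k_BT}=2\beta/N .$$
The critical value of $\beta$ tends to $1$ as $R\to\infty$ [9]. Step $t$ takes the replicas $(\sigma_t,\sigma'_t)$ to $(\sigma_{t+1},\sigma'_{t+1})$ as follows.

> Each bond is put independently, with probability $p$, into a set $\eta$ common to both replicas.
> In each replica, a bond of $\eta$ is frozen if its spins agree. All other bonds are deleted.
> The finite clusters of frozen bonds receive new signs. Infinite clusters receive $+$.

An *orientation rule* is any joint choice of the new signs such that, given the past and $\eta$, the finite clusters of each single replica have independent fair signs. It may be nonlocal and may use the whole history.

A *site rule* draws fresh i.i.d. variables $\xi_x$, common to both replicas. A cluster $\mathcal C$ gets the sign $f_{|\mathcal C|}((\xi_x)_{x\in\mathcal C})$, where each $f_n$ is symmetric in its arguments and has mean zero. The *sum rule* of Ref. [4] takes the sign of $\sum_{x\in\mathcal C}\xi_x$, with $\xi_x$ uniform on $[-1,1]$.

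Let $D_t=\{x:\sigma_t(x)\ne\sigma'_t(x)\}$. We say that *damage spreads* if there is $\pi>0$ such that the following holds for every initial pair with $\sigma_0\ne\pm\sigma'_0$.

- On $\mathbb Z^2$ the damage survives forever with probability at least $\pi$. For every $z$ and all large $t$, with probability at least $\pi$, the disc of radius $CR$ about $z$ contains at least $cN$ damaged and $cN$ undamaged sites.
- On the torus, $E\min(|D_t|,L^2-|D_t|)\ge\pi L^2$ for $L\le t\le e^{L/R}$.

Constants $C,c$ do not depend on $R$, except in the proof of Theorem 3. The probability $\pi$ may depend on $R$.

**Theorem 1.** There is $\delta>0$ such that, for all large $R$ and $|\beta-1|\le\delta$, damage spreads for every orientation rule.

To locate the upper transition, take two independent Galton-Watson trees $\mathcal T,\mathcal T'$ with Poisson($\beta$) offspring, glued at their roots. The components left on removing the root are the *branches*. Apply a site rule, with the same $\xi$, to two partitions. The first consists of $\mathcal T$ and the branches of $\mathcal T'$. The second consists of $\mathcal T'$ and the branches of $\mathcal T$. Let $\lambda(\beta)$ be the mean number of sites whose two signs differ. It is continuous on $[0,1)$.

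**Theorem 2.** Fix a site rule and a compact set $I\subset[0,1)$. Let $R$ be large and $\beta\in I$.

(a) If $\lambda>1$ on $I$, damage spreads.

(b) If $\lambda<1$ on $I$, then $P(z\in D_t)\le CR^4e^{-ct}$ for all $z$, $t$ and initial pairs, on $\mathbb Z^2$ and on the torus. In particular, two replicas on the torus merge in $O(\log L)$ steps.

**Theorem 3.** Fix any $R\ge1$, or take the nearest-neighbor model, and fix a site rule on $\mathbb Z^2$. Let $\mu^+$ be the plus Gibbs state. If $T$ is small enough and each initial replica has law at most $A\mu^+$, then $P(z\in D_t)\le Ae^{-t/30}$.

Theorem 3 applies, for example, to an equilibrium configuration and its copy with one spin flipped.

**Corollary.** For the sum rule, $\lambda$ is strictly increasing and equals $1$ at a unique point $\beta_s$, with $0.56<\beta_s<0.82$. Given $\varepsilon>0$ and $R$ large, the damage from one flipped spin in equilibrium

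- heals for $\beta\le\beta_s-\varepsilon$,
- spreads for $\beta_s+\varepsilon\le\beta\le1+\delta$,
- heals again at sufficiently low temperature.

Thus $T_s/T_c\to1/\beta_s$ as $R\to\infty$, and a second transition lies strictly below $T_c$.

The proof of spreading compares the damage with a branching process, as is done for long-range contact processes [10]. Here, however, there is no monotonicity, the clusters have unbounded range, and the rule may work against us. We begin with a way of handling rare events.

A *fault* is an unlikely event in one step, attached to a location. Its definition may depend on the past. Given the past, it must be decided by $\eta$ within some distance $r$ of its location, together with either the cluster signs of *one* replica there or, for a site rule, the $\xi_x$ there. We use boundedly many kinds of faults. Divide the lattice into squares of side between $r$ and $2r$, and call a square at a given step a *block*.

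**Lemma 1.** Suppose each block is faulty with probability at most $\varepsilon$, given the past. Then $n$ given blocks at steps $\ge s$ are all faulty with probability at most $(C\varepsilon^{1/C})^n$, given the history up to time $s$.

*Proof.* In law, the signs of one replica can be generated by independent coins placed at the first sites of its clusters. So well-separated faults of one kind in one step are conditionally independent. Specify a kind for each block, in one of $C^n$ ways. Keep $n/C$ blocks of one kind such that those in the same step are well separated. Then multiply the conditional probabilities step by step. ∎

Next we show that, near and above $T_c$, the local magnetization becomes small from any initial state. This is a spatially inhomogeneous version of the mean-field SW recursion [11]. Partition the lattice into rectangular *cells* with sides between $\sqrt R$ and $2\sqrt R$. A cell $Q$ is *$M$-balanced* if $|\sum_{x\in Q}\sigma(x)|\le M|Q|$. A probability is *negligible* if it is smaller than every power of $1/R$.

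**Lemma 2.** For each $m\in(0,1)$ there are $\delta>0$, $K_0$ and $1=M_0>\dots>M_k>0$, with $M_k\le m$, such that the following holds for $\beta\le1+\delta$ and $i<k$. If all cells within distance $(K_0+1)R$ of $Q$ are $M_i$-balanced, then $Q$ is $M_{i+1}$-balanced after one step, except on a fault of negligible probability.

*Proof.* Put
$$F_M(u)=1-\max\{\sqrt{1-M^2}\,e^{-\beta u},\,e^{-2\beta u}\}.$$
At $\beta=1$ the iterates $F_M^j(1)$ decrease to a fixed point $U(M)\le1-e^{-2}$, which satisfies $(1-U)e^U\ge\sqrt{1-M^2}$. The function $(1-u)e^u$ decreases, and $(1-M)e^M<\sqrt{1-M^2}$ for $0<M<1$. Hence $U(M)<M$ on $(0,1]$.

As a decreasing limit of continuous functions, $U$ is upper semicontinuous. So $M-U(M)\ge2\alpha$ on $[m,1]$ for some $\alpha\in(0,m)$. Set $M_i=1-i\alpha$, stopping at the first value $M_k\le m$. Choose $j$ and $\delta\le1$ so that $F^j_{M_i}(1)\le M_{i+1}-3\alpha/4$ for all $i<k$ and $\beta\le1+\delta$.

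Define $r_0=1$ and
$$1-r_{n+1}(x)=\prod_{y\sim x,\ \sigma(y)=\sigma(x)}\bigl(1-p\,r_n(y)\bigr).$$
By branching-process domination, $r_n(x)$ bounds the probability that the cluster of $x$ reaches graph distance $n$.

Suppose $r_n$ has average at most $u$ on every cell containing a neighbor of a site of $Q$. These cells hold $N(1+o(1))$ sites. Let $B_\pm$ be $1/N$ times the sum of $r_n$ over their $\pm$ sites, so that $B_++B_-\le u+o(1)$. If $\nu_\pm$ are the fractions of $\pm$ spins in $Q$, the average of $1-r_{n+1}$ on $Q$ is at least
$$\nu_+e^{-2\beta B_+}+\nu_-e^{-2\beta B_-}-o(1)\ \ge\ 1-F_{M_i}(u)-o(1).$$
For the first term in the maximum we used the arithmetic-geometric mean inequality and $4\nu_+\nu_-\ge1-M_i^2$. Iterating, $r_j$ has average at most $M_{i+1}-3\alpha/4+o(1)$ on $Q$.

The mean number of sites within $\eta$-distance $j$ of a given site is at most $4^{j+1}$. Take $K_0\ge4^{j+2}/\alpha$ and call a cluster *large* if it has more than $K_0$ sites. The fraction $X$ of sites of $Q$ in large clusters then has mean at most $\bar u+o(1)$, where $\bar u=M_{i+1}-\alpha/2$.

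Now explore the clusters of $n=\lceil\log^2R\rceil$ independent uniform sites of $Q$ in turn, stopping each exploration at $K_0+1$ sites. Each meets the earlier ones with conditional probability $o(1)$, and deleting the earlier sites can only shrink its cluster. Thus $EX^n\le(\bar u+o(1))^n$, and $P(X>\bar u+\alpha/4)$ is negligible. Given $\eta$, Hoeffding's inequality shows that the other clusters contribute more than $\alpha|Q|/4$ to the absolute magnetization with probability at most $2e^{-\alpha^2|Q|/32K_0}$. These two exceptional events form the fault. ∎

We call this a *balance fault*, using the largest $i<k$ for which the hypothesis holds. After $k$ steps without balance faults within distance $CR$, a cell is $m$-balanced whatever the initial state. Moreover, $M_k$-balance is preserved by a fault-free step, on a region smaller by $CR$.

We turn to the growth of sparse damage. Embed $\mathcal T,\mathcal T'$ in the plane with the root at $0$, displacing each child from its parent by an independent uniform vector in $[-1,1]^2$. Let $\varphi(x)=(\ell-|x|)_+$, with $|x|$ the Euclidean norm. The *yield* $Y(x)$ is zero if either tree has more than $K$ sites. Otherwise it is defined in one of two settings.

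**(S)** *A site rule, at $\beta_0<1$ with $\lambda(\beta_0)>1$.* Here $Y(x)=\sum_y\varphi(x+y)$, summed over the positions of the sites whose two signs differ.

**(G)** *A general rule, at $\beta_0=1$.* Here $Y(x)=0$ unless $\mathcal T$ has exactly two branches $T_1,T_2$ and two fair coins give them opposite signs. In that case $Y(x)=\min_{i}\sum_{y\in T_i}\varphi(x+y)$.

**Lemma 3.** In both settings there are $K$, $\ell\ge10$, $h\in(0,1/8]$ and $\gamma>0$ such that
$$EY(x+s)\ge\varphi(x)+\gamma\qquad\text{for }|x|\le\ell,\ |s|\le h .$$

*Proof.* All relevant positions satisfy $|y|\le2K$. For $|x|\ge\ell/2$ and $e=x/|x|$,
$$|x+y|\le|x|+e\cdot y+4K^2/\ell. \tag{1}$$

(S) Let $\mu$ be the mean measure of the positions counted in $Y$. Choose $K$ so that its mass $\lambda_K$ exceeds $1$. The measure is symmetric under $y\to-y$. The case of a single child gives it an absolutely continuous part, so $\chi=\min_{|e|=1}\int(e\cdot y)_+\,d\mu>0$.

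For $|x|\le\ell/2$ we have $EY(x)\ge\lambda_K(\varphi(x)-2K)\ge\varphi(x)+1$ when $\ell$ is large. For $\ell/2\le|x|\le\ell$, use (1) and
$$\int(\varphi(x)-e\cdot y)_+\,d\mu\ \ge\ \max\{\lambda_K\varphi(x),\chi\}\ \ge\ \varphi(x)+\chi(1-1/\lambda_K).$$
Take $\ell$ large, and then $h$ small, using that $\varphi$ is 1-Lipschitz.

(G) Let $H=\{y:e\cdot y\le-1/2\}$, with $e$ arbitrary if $|x|<\ell/2$. The first site of a branch $T$ lies in $H$ with probability at least $1/8$. Reflection of the branch through that site gives
$$P(|T\cap H|\ge i,\ |T|\le K')\ge\tfrac1{16}P(2i\le|T|\le K').$$
A critical tree has $P(|T|\ge i)\ge c\,i^{-1/2}$, so
$$\sum_iP(2i\le|T|\le K')^2\to\infty\qquad(K'\to\infty).$$
The events that $\mathcal T$ has two branches, that the coins differ, and that $\mathcal T'$ is a single site each have fixed positive probability. So for large $K=2K'+1$, the quantity $\min_i|T_i\cap H|$, restricted to the event in the definition of $Y$, has mean at least $4$, uniformly in $e$.

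For large $\ell$, every relevant $y\in H$ has $\varphi(x+s+y)\ge(\varphi(x)+1)/4$. This follows from (1) if $|x|\ge\ell/2$, and from the Lipschitz bound otherwise. Hence we may take $\gamma=1$. ∎

A global flip of one replica does not change its clusters. We therefore measure damage symmetrically, by
$$Z_t(z)=\min\Bigl\{\sum_{x\in D_t}\varphi\bigl(\tfrac{x-z}R\bigr),\ \sum_{x\notin D_t}\varphi\bigl(\tfrac{x-z}R\bigr)\Bigr\}.$$
Let $\Lambda$ be the square about $z$ of half-side $(\ell+K+3)R$.

**Lemma 4.** In either setting there is $m>0$ such that the following holds for $\beta$ near $\beta_0$, every small enough fixed $c_0>0$, and large $R$. Suppose $Z_t(z)\ge c_0N$ and both replicas are $m$-balanced on $\Lambda$. If $|z'-z|\le hR$, then $Z_{t+1}(z')\ge c_0N$, except on a *growth fault* of probability $O(1/N)$.

*Proof.* We use one concentration bound repeatedly. Suppose $Y_v$ is bounded and is decided by an exploration from $v$ that examines the bonds and noise at boundedly many sites. Explorations from two different sites can be run with independent noise unless they meet, which has probability $O(1/N)$. So a sum over $O(N)$ sites has variance $O(N)$. It deviates from its mean by a fixed multiple of $N$ with probability $O(1/N)$.

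Divide $\Lambda$ into rectangular *tiles* with sides between $R/8$ and $R/4$. Sites in touching tiles are neighbors. Let $a>0$ be a small constant, fixed in Case 1.

*Case 1: $D_t$ or its complement has at most $aN$ sites in $\Lambda$.* After a global flip, assume it is $D_t$. Let $S$ be the set of damaged sites $v$ with $|v-z|<\ell R$. Then $c_0N/\ell\le|S|\le aN$.

Call $v\in S$ *clean* if its clusters $\mathcal C,\mathcal C'$ in the two replicas have at most $K$ sites each, and no bond of $\eta$ joins $\mathcal C\cup\mathcal C'$ to another damaged site. In that case each component of $\mathcal C\setminus\{v\}$ is a whole cluster of the second replica, and conversely for $\mathcal C'$. The sets $\mathcal C\cup\mathcal C'$ of different clean sites are disjoint. Let $Y_v$ be the yield computed from these clusters, with their actual signs and the weight $\varphi((\cdot-z')/R)$. Put $Y_v=0$ if $v$ is not clean.

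Explore $\mathcal C$ and $\mathcal C'$. In every rectangle of $\Lambda$ with sides of order $R$, the undamaged sites of either spin have density $\frac12+O(m+a)+o(1)$, with the $O(a)$ term depending on the rectangle's rescaled area. Each neighbor is joined with probability $2\beta/N$. A cycle or a bond to another damaged site occurs with probability $O(Ka+K^2/N)$. Hence, as $m,a\to0$, $\beta\to\beta_0$ and $R\to\infty$, the rescaled truncated exploration converges in law to that of $\mathcal T,\mathcal T'$. The yield is bounded and Lipschitz in the positions. So we can fix $m\le1/20$ and $a$ such that, uniformly in $v$,
$$EY_v\ge\varphi((v-z)/R)+\gamma/2 .$$
By concentration, $\sum_{v\in S}Y_v\ge Z_t(z)$ except with probability $O(1/N)$.

In setting (G), the two branches have equal signs in the first replica and opposite signs in the second. One is therefore wholly damaged and the other wholly undamaged, which gives $Z_{t+1}(z')\ge\sum Y_v$. Only the signs of the second replica were used.

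In setting (S), $\sum Y_v$ bounds the sum over damaged sites from below. Sites isolated in $\eta$ are undamaged. By concentration the tile of $z$ contains at least $cN$ of them, which bounds the other sum.

*Case 2: both sets have more than $aN$ sites in $\Lambda$.* After a global flip, at least half of the tile $Q_0$ containing $z$ is undamaged. For a small constant $a'$, some tile has at least $a'N$ damaged sites, and every tile with fewer is at least half undamaged. Take a shortest chain of touching tiles $Q_0,\dots,Q_j$ ending at a tile of the first type. If $Q_0$ itself qualifies, put $j=1$ and $Q_1=Q_0$.

Choose at least $a'N/2$ damaged sites of $Q_j$ with the same spin in the first replica, say $+$. By balance in both replicas, at least one fifth of each $Q_i$ with $i<j$ consists of sites that are $+$ in both.

For a chosen site $v$, consider the following event. Its $\eta$-component consists of two otherwise disjoint paths from $v$, each passing through one such site in each of $Q_{j-1},\dots,Q_0$. In the second replica, where $v$ is cut off, the two paths receive opposite signs. There are at least $cN^{2j}$ choices of paths, each of probability at least $\frac12p^{2j}(1-p)^{(2j+1)N}$. Since $j$ is bounded, the event has probability at least a positive constant.

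On this event exactly one of the two endpoints in $Q_0$ is damaged at time $t+1$. Different sites $v$ use disjoint components. By concentration, $Q_0$ gets at least $cN$ damaged and $cN$ undamaged sites, each of weight at least $1$. Take $c_0\le c$. ∎

*Proof of Theorems 1 and 2(a).* By compactness it suffices to work near one $\beta_0$. Take $m$ from Lemma 4, and then apply Lemma 2.

First we create a seed. Since $\sigma_0\ne\pm\sigma_0'$, some damaged site and some undamaged site are at distance $1$. They have at least $N/2$ common neighbors. A set $W$ of at least $N/8$ of these carry the same pair of spins. One of the two sites, call it $v$, agrees with $W$ in exactly one replica.

Select $\lfloor M_k|W\cap Q|/2\rfloor$ sites of $W$ from each cell $Q$. This gives at least $M_kN/20$ sites. With positive probability, depending on $R$, the only bonds of $\eta$ meeting a box of side $CR$ about $v$ are those joining $v$ to the selected sites. These sites then form one cluster in one replica and are isolated in the other. With conditional probability $1-o(1)$, the box is $M_k$-balanced in both replicas at time $1$ and $Z_1(v)\ge c_0N$, provided $c_0$ is small. Condition on this seed event.

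Let $d=\lfloor hR/2\rfloor$. Fix a lattice path $z_1=v,z_2,\dots$ with steps of length at most $d$. For $t\ge1$ and $y\ge0$, place a node $(t,y)$ at $z_t+(yd,0)$. Declare it *closed* if either of the following occurs:

- a growth fault at step $t$ toward one of the nodes $(t+1,y')$ with $|y'-y|\le1$;
- a balance fault within distance $CR$ during the steps from $\max(1,t-k)$ to $t-1$.

By Lemmas 2 and 4, the inequality $Z\ge c_0N$ propagates along any path of open nodes that starts at $(1,0)$ and changes $y$ by at most $1$ per step. During the first $k$ steps the seed supplies the balance. Each node involves boundedly many blocks, and conversely. So by Lemma 1 any $n$ nodes are all closed with probability at most $\varepsilon^n$, where $\varepsilon\to0$ as $R\to\infty$.

We find an open path by the Lipschitz percolation argument of Ref. [12]. Call a node *reachable* if it can be reached from the region $y<0$ by moves of two types: $(t,y)\to(t,y+1)$ onto a closed node, and $(t,y)\to(t\pm1,y-1)$ without restriction. Let $y(t)$ be the least $y\ge0$ with $(t,y)$ unreachable. Then $(t,y(t))$ is open and $|y(t+1)-y(t)|\le1$.

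If $y(t)\ge j\ge1$, a self-avoiding sequence of moves leads from level $-1$ to $(t,j-1)$. It has $n\ge j$ moves of the first type and at most $2n$ in all. Therefore
$$P(y(t)\ge j)\le\sum_{n\ge j}(9\varepsilon)^n\le2(9\varepsilon)^j .$$
In particular all $y(t)$ are finite, and $y(1)=y(t)=0$ with probability at least $3/4$. On that event the damage survives forever and $Z_t(z_t)\ge c_0N$. For large $t$ we may choose $z_t=z$.

On the torus, declare the nodes with $y\ge L/R$ open. The path reaches them before time $e^{L/R}$ with probability at most $2(9e\varepsilon)^{L/R}$. Every site can serve as $z_t$ once $t\ge L$. Summing over $z$ gives the stated bound. ∎

We now show that the branching threshold is sharp. The difficulty is that rare magnetized regions may contain very large clusters, and the damage may be correlated with these regions.

*Proof of Theorem 2(b).* Again we work near one value of $\beta$. Fix $z$ and put
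$$w(x)=e^{-\|x-z\|_\infty/R^2},\qquad H_t=E\sum_{x\in D_t}w(x),\qquad H^*=\sum_xw(x)\le CR^4 .$$

*Balanced pairs.* Suppose two configurations are $m$-balanced everywhere and differ only at $v$. The new damage lies in the two clusters of $v$. For small $m$, both are dominated by branching processes of mean at most $\beta(1+2m)<1$, so their sizes have uniform exponential tails. Together with the tree limit in Lemma 4, this shows that the mean weight of the new damage is at most $\lambda'w(v)$ for some $\lambda'<1$, once $m$ is small and $R$ is large.

Two configurations that are $m/2$-balanced everywhere can be joined by flipping their differing sites through $m$-balanced configurations. To do so, treat one cell at a time, and alternate flips of the two signs as long as both are available. A site rule is a single random map applied to all configurations, so the triangle inequality applies, as in path coupling [13]. The mean weight of the damage thus contracts by $\lambda'$. On $\mathbb Z^2$ we pass to the limit, using that the clusters are finite.

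*Regular points.* Call a cell *good* if it is $m/2$-balanced in both replicas, and let $b=R\lceil\log^2R\rceil$. Use the balance faults of Lemma 2 for the tolerance $m/2$. Add a *length fault* at $x$ when all cells within $2b$ are good but a cluster of $x$ reaches distance $b$. By the exponential tails this is negligible. Lemma 1, with $r=2b$, bounds the probability of $j$ given faulty blocks by $\varepsilon^j$, with $\varepsilon$ negligible.

For $t\ge k$, call $(x,t)$ *regular* if no fault lies within $3b$ of $x$ during steps $t-k,\dots,t$. Then all cells within $2b$ are good, and both clusters of $x$ stay within distance $b$.

Replace both replicas at time $t$ by the same checkerboard on every cell that is not good. This makes the pair balanced and does not enlarge the damage. It also leaves the outcome at regular points unchanged. Regular points therefore contribute at most $\lambda'H_t$ to $H_{t+1}$.

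*Irregular points.* Let $x\in D_{t+1}$ with $(x,t)$ irregular. A site can become damaged only if an already damaged site lies within distance $R$ of its cluster. Using the clusters of the first replica, we trace back a sequence $x=x_{t+1},x_t,\dots$ with $x_s\in D_s$. At step $s$, either the cluster of $x_{s+1}$ contains a regular point and has diameter less than $2b$, or all its sites are irregular.

Stop on first completing $k$ consecutive regular steps $s_0+k-1,\dots,s_0$. Collect the faulty blocks responsible for the irregular points $(x_{s+1},s)$ met so far, and for all points of the wholly irregular clusters met. Say there are $j\ge1$ of them. They form a set that is connected at range $Cb$ in space and $C$ in time, and it comes within that range of $(x,t)$. There are at most $C^j$ such sets, and almost surely none is infinite.

All these blocks belong to steps $\ge s_0$. Moreover $t-s_0\le Cj$ and $\|x-x_{s_0}\|\le Cjb$. The event $x_{s_0}\in D_{s_0}$ is known at time $s_0$, so Lemma 1 multiplies its probability by at most $\varepsilon^j$. If the trace reaches step $k$ without stopping, then $t-k\le Cj$, and we use only the factor $\varepsilon^j$.

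Sum over $s_0$, $x_{s_0}$ and $x$, and replace $H_s$ by $H^*$ for $s\le k$. This gives
$$H_{t+1}\le\lambda'H_t+b^2\sum_{j\ge1}(C\varepsilon)^j\max_{t-Cj\le s\le t}H_s .$$
Let $\theta=(1+\lambda')/2$. Since $\varepsilon$ is negligible, $b^2\sum_j(C\varepsilon)^j\theta^{-Cj}\le\theta-\lambda'$ for large $R$. Induction gives $P(z\in D_t)\le H_t\le H^*\theta^{t-k}$. ∎

At low temperature Lemma 1 is not enough, because one large droplet can survive as a whole on the toss of a single coin. We first show that a single replica forgets its droplets, using a doubling recursion of the kind in Refs. [7,14].

*Proof of Theorem 3.* Put $q=1-p$. The state $\mu^+$ is stationary, and its frozen bonds follow the wired random-cluster measure. Under that measure any $n$ given bonds are all deleted with probability at most $(2q)^n$ [15].

A *defect* is a connected set of deleted nearest-neighbor bonds, maximal when bonds within distance $3R$ count as adjacent. Its *hull* is the set of sites enclosed by dual circuits of its bonds. Hulls of distinct defects are nested or more than $R$ apart. Every site of a finite cluster is enclosed by a dual circuit of deleted bonds, so the whole cluster lies in one hull.

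Let $\Delta_s(x)$ be one plus the diameter of the cluster of $x$ at step $s$ if that cluster is finite, and $0$ otherwise. For small $q$, Peierls counting in equilibrium gives two bounds. A given bond lies in a defect of at least $n$ bonds with probability at most $(Cq)^n$, and
$$P(\Delta_s(x)\ge n)\le q^{cn}. \tag{2}$$

*Loss of memory in one replica.* We use an auxiliary coupling with shared $\eta$. The *first site* of a finite cluster is the lowest of its leftmost sites. Its *parent* is the cluster of the site immediately to the left of the first site. Give each finite cluster the sign of its parent times a shared fair coin placed at its first site. The parent relation is a forest. In any tree without an infinite cluster, fix the overall sign by one more coin. Each copy then follows SW dynamics.

Let $u(t)$ be the supremum, over initial pairs and nearest-neighbor bonds, of the probability that the bond is satisfied in exactly one copy at time $t$. This is nonincreasing in $t$. A frozen bond stays satisfied, and a deleted bond becomes unsatisfied with probability at most $1/2$. Hence $u(t)\le2(2^{-t}+q)$.

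Suppose two copies agree up to a global sign in a box, and in one of them every defect meeting the box has fewer than $t$ bonds. By planar duality, the sites at depth at least $Ct$ outside the hulls of these defects belong to one cluster $\mathcal G$ in each copy. Every other cluster sufficiently deep in the box lies in one hull and is the same in both copies. Its chain of parents stays in a maximal hull until it reaches $\mathcal G$. So after the step the copies again agree up to a sign, in a box smaller by $Ct$.

Compare each of two arbitrary copies with a stationary one during the steps from $t$ to $2t$, in a box of radius $Ct^2$. A disagreement at the center at time $2t$ requires either a large defect in the stationary copy or a disagreement in the box at time $t$. The Markov property gives
$$u(2t)\le Ct^4u(t)^2+Ct^5(Cq)^t .$$
For small $q$, the function $\tilde u(t)=32Ct^4u(t)$ therefore satisfies $\tilde u(2t)\le\frac12\tilde u(t)^2+\frac12e^{-t}$. Choose $t_0$ large and then $q$ small, so that $\tilde u(t_0)\le e^{-t_0/2}$. Induction along $t=2^it_0$ and monotonicity of $u$ give $u(t)\le e^{-t/4}$ for all $t\ge t_0$.

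The event $n\le\Delta_s(x)<2n$ depends only on the bonds within distance $2n+R$ of $x$. Choose an integer $\kappa\ge t_0$ large, and then $q$ small. By (2), from *any* initial state,
$$P\bigl(n\le\Delta_{\kappa n}(x)<2n\bigr)\le Cn^2e^{-\kappa n/4}+q^{cn}\le e^{-\kappa n/5}. \tag{3}$$

*Tracing the damage.* Return to the site rule and let $x_t=z\in D_t$. A site damaged at time $s+1$ has a finite cluster in at least one replica, and a site of $D_s$ lies within distance $R$ of that cluster. We thus obtain sites $x_s\in D_s$ and integers $n(s)\ge1$, for $0\le s<t$, such that $n(s)\le\Delta_s(x_{s+1})<2n(s)$ in one replica and $\|x_s-x_{s+1}\|\le3Rn(s)$.

Select a step $s$ with the largest $n(s)$, discard all steps within $\kappa n(s)$ of it, and repeat. Order the selected steps as $s_1>\dots>s_j$ and write $n_i=n(s_i)$. Then
$$s_i-s_{i+1}>\kappa\max(n_i,n_{i+1}),\qquad 3\kappa\sum_in_i\ge t .$$
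A step between two consecutive selected steps was discarded by one of these two. So their distance is at most $C\kappa(n_i+n_{i+1})$ in time and $C\kappa(n_i+n_{i+1})^2$ in space. The same bounds, with $n_1$ alone, relate the first selected step to $(z,t)$. Given the $n_i$, there are at most $\prod_i(C\kappa n_i)^{10}$ choices of times, sites and replicas.

For the earliest selected step use (2), at the cost of a factor $A$. For each later one use (3), conditioning on time $s_i-\kappa n_i$. For large $\kappa$ we obtain
$$P(z\in D_t)\le Ae^{-t/30}\sum_{j\ge1}\Bigl(\sum_{n\ge1}(C\kappa n)^{10}e^{-\kappa n/10}\Bigr)^j\le Ae^{-t/30}.\qquad∎$$

It remains to evaluate $\lambda$. Let $g(i,j)$ be the probability that a cluster of $i$ sites changes sign when $j$ sites are added to it. Let $g_0(i,j)$ be the probability that two clusters of sizes $i+1$ and $j+1$, sharing one site, get different signs. The number of branches is Poisson, so
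$$\lambda(\beta)=E\,g_0(n_1-1,n_2-1)+2\beta\,E[n_1g(n_1,n_2)]. \tag{4}$$
Here $n_1,n_2$ are independent tree sizes, with $P(n_i=n)=e^{-\beta n}(\beta n)^{n-1}/n!$ and mean $1/(1-\beta)$. Their generating function satisfies $G=ze^{\beta(G-1)}$. Changing variable from $z$ to $G$ gives
$$\beta E\frac{n_1n_2}{n_1+n_2}=\beta\int_0^1zG'(z)^2\,dz=-\frac{\ln(1-\beta)}\beta-1 . \tag{5}$$

*Proof of the Corollary.* Let $S_i,S'_j$ be independent sums of $i$ and $j$ uniform variables. For the sum rule,
$$g(i,j)=\tfrac12P(|S_i|<|S'_j|),\qquad g_0(i,j)=\tfrac12\bigl(1-E[\psi_i(|\xi|)\psi_j(|\xi|)]\bigr),$$
where $\psi_i(r)=P(|S_i|\le r)$. Since $S_i$ is symmetric and unimodal, $\psi_i(r)$ is concave in $r$ and decreases with $i$.

Proschan's theorem [16] states that for i.i.d. variables with a symmetric log-concave density, $P(|S_i|/i\le r)$ increases with $i$. With concavity this gives
$$\psi_{i+1}(r)\ge\psi_i\bigl(\tfrac{i}{i+1}r\bigr)\ge\tfrac i{i+1}\psi_i(r).$$
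Hence both $g_0(i,j)$ and $i\,g(i,j)$ increase in each argument. Tree sizes increase stochastically with $\beta$, so (4) is strictly increasing.

For $i\ge j$ the same monotonicity gives $j/4i\le g(i,j)\le1/4$. Also $g(i,j)+g(j,i)=1/2$. Therefore
$$\frac{3ij}{4(i+j)}\le i\,g(i,j)+j\,g(j,i)\le\frac{i+j}4 .$$
Finally $g_0(0,0)=0$, and $\frac14\le g_0\le\frac12$ otherwise. Equations (4) and (5) now yield
$$\frac{1-e^{-2\beta}}4+\frac34\Bigl(-\frac{\ln(1-\beta)}\beta-1\Bigr)\le\lambda(\beta)\le\frac{1-e^{-2\beta}}2+\frac\beta{2(1-\beta)} .$$
The upper bound is below $1$ at $\beta=0.56$, and the lower bound exceeds $1$ at $\beta=0.82$. The remaining claims follow from Theorems 1–3. ∎

In summary, we proved that SW damage in the two-dimensional Ising model of large finite range heals at high and at low temperature and spreads around $T_c$. The spreading cannot be removed by any choice of cluster orientations, as long as the bond noise is shared. For the sum rule, the limiting upper transition is the root of $\lambda(\beta)=1$, with $\lambda$ given by (4).

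Three questions raised by the simulations of Ref. [4] remain open. Our proof of spreading needs large $R$ and does not reach the nearest-neighbor model. We have not located the lower transition or shown that it is unique. We also have not determined the critical exponents at fixed range, where the simulations point to directed percolation.
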